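\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\epsilon}{\varepsilon}

\title[Mean field open quantum systems]{Large deviations for mean field open quantum systems: counting statistics and stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Large deviations, Lindblad equation, mean field limit, counting statistics, quasi-potential}
\subjclass[2020]{Primary 60F10, 82C10; Secondary 81S22}

\begin{abstract}
We consider $N$ quantum particles with a mean field interaction, collective dissipation, and a nondegenerate local noise, which may be arbitrarily weak. We prove that the dynamical free energy has a thermodynamic limit and that the counting statistics satisfy a large deviation principle when $N$ and the observation time diverge at arbitrary relative rates. We also prove large deviation principles for the trajectories in a finite time interval and, when all mean field orbits converge to one of finitely many equilibria, for the stationary state. No convexity or smallness of the interaction is assumed.
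\end{abstract}

\maketitle

\section{Introduction}
\label{s:0}

Ensembles of identical atoms which interact collectively and exchange quanta with their environment are basic models of nonequilibrium quantum physics. They describe lasers, superradiance, and dissipative phase transitions. When the number of atoms is large, their typical behavior is given by a nonlinear mean field equation \cite{AM,CL}, and their Gaussian fluctuations are analyzed in \cite{BCFN}. Their rare fluctuations, which decide for instance which of two stable phases is observed, have mainly been studied by formal and numerical methods.

The setting of this paper is a Lindblad evolution for $N$ particles with $d$ levels and Hamiltonian
\begin{equation}
\label{ham}
H_N=\sum_i h^{(i)}+\frac 1N\sum_{i<j}v^{(ij)} .
\end{equation}
Dissipation occurs through finitely many channels, acting on single particles or on all of them coherently. Let $Q_T$ be the vector of the numbers of jumps in the various channels up to time $T$. The emitted photons, the heat currents, and the entropy delivered to the environment are linear functions of $Q_T$. For fixed $N$, its long time fluctuations are governed by the \emph{dynamical free energy} \cite{GL,JPW}
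\begin{equation}
\label{thetaN}
\theta_N(\lambda)=\lim_{T\to\infty}\frac 1T\log \bb E\, e^{\langle\lambda,Q_T\rangle} .
\end{equation}
Dynamical phase transitions are identified with the singularities of $\lim_N\theta_N/N$, see e.g.\ \cite{AOGL}. A first problem is therefore to show that this limit exists and that it describes the probabilities of $Q_T/(NT)$, also in the coexistence regions. A second problem concerns the stationary state, which is in general not known. One expects that its macroscopic fluctuations have probability $e^{-NV}$ for some \emph{quasi-potential} $V$. Asymptotics of this form are the starting point of the instanton calculations in \cite{CEP,MPK,PCE}. To our knowledge, neither problem has been solved for a general class of interacting quantum models.

For classical systems both questions belong to the Freidlin-Wentzell theory \cite{FW,DG}. One first finds the cost of a trajectory by a change of measure. The long time asymptotic then follows by subadditivity and by concatenating trajectories at a negligible cost. This is done in \cite{BDGJL} for the current of lattice gases and in \cite{BD} for the Gallavotti-Cohen functional of diffusions; the joint limit is treated in \cite{BGL}. In the quantum case the first step is missing. The interaction enters through oscillating phases, and the Hamiltonian of the formal saddle point problem is not convex in the momenta. Moreover, one cannot condition on the macroscopic state at an intermediate time without destroying interferences. The rigorous large deviation results that we know for quantum mean field models concern equilibrium states, see \cite{KV} and references therein, or give estimates near the typical value for unitary dynamics \cite{KRS,RS}.

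We solve both problems when the local noise is nondegenerate, a condition which plays the role of uniform ellipticity. We show that $\theta=\lim_N\theta_N/N$ exists and that, informally,
\begin{equation*}
\bb P\big(Q_T\approx NTq\big)\asymp \exp\{-NT\,J(q)\}
\end{equation*}
however $N$ and $T$ diverge, where $J$ is the Legendre transform of $\theta$. No hypothesis on the mean field flow is needed here. The result rests on a large deviation principle in a fixed time interval, whose limiting Laplace functionals are actions of real solutions of the saddle point equations. If there are several solutions, we do not determine which one is selected. Finally, we prove that the quasi-potential exists when all mean field orbits converge to one of finitely many equilibria. This includes bistable systems.

The main tool is an operator Harnack inequality: resetting one particle changes the weight of a fluctuation at most by a factor independent of $N$ and $T$. It allows us to compare systems with $N$, $N+1$, and $N+2$ particles. The use of exchangeability to obtain mixtures of self-consistent fields is classical \cite{MS}, and the comparison is a version of the cavity method \cite{ASS}. For non-convex spin glasses, that method identifies the limit free energy, provided it exists, with a critical value \cite{CM}. Here it also yields the existence of the limit, since the ratios of consecutive partition functions cannot cross a non-critical value downwards.

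\section{Notation and results}
\label{s:1}

Let $\mf M$ be the algebra of complex $d\times d$ matrices. A \emph{state} is a positive matrix with unit trace. If $x$ is a matrix or a linear map on $\mf M$, then $x^{(i)}$ denotes its action on the $i$-th factor of $\mf M^{\otimes N}$. The adjoint of a map for the pairing $\Tr(\rho X)$ is denoted by $\dagger$.

Fix self-adjoint $h\in\mf M$ and $v\in\mf M^{\otimes 2}$, the latter invariant under the exchange of the factors, and let $H_N$ be as in \eqref{ham}. Fix disjoint finite sets $A$ and $B$ of \emph{local} and \emph{collective} channels, and matrices $\ell_a\in\mf M$, $a\in A\cup B$. We always assume:
\begin{itemize}
\item[(\textbf{A})] the matrices $\one$ and $\ell_a$, $a\in A$, span $\mf M$.
\end{itemize}
For $d=2$ this holds if decay, pumping, and dephasing have positive rates, however small. Set
\begin{equation*}
\mc J_aX:=\sum_i\ell_a^{(i)*}X\ell_a^{(i)}\quad (a\in A),\qquad
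\mc J_aX:=\frac 1N\sum_{i,j}\ell_a^{(i)*}X\ell_a^{(j)}\quad (a\in B),
\end{equation*}
and, for $\lambda\in\bb R^{A\cup B}$,
\begin{equation*}
\mc L_{N,\lambda}X:=\mathrm i[H_N,X]+\sum_{a}\Big(e^{\lambda_a}\mc J_aX-\frac 12\{\mc J_a\one,X\}\Big).
\end{equation*}
Thus $\mc L_{N,0}$ is the Lindblad generator in the Heisenberg picture. Let $\mc N:=\mc L_{N,0}-\sum_a\mc J_a$. Given an initial state $\rho$, the density for observing in $[0,T]$ exactly the jumps $a_1,\dots,a_k$ at times $t_1<\dots<t_k$, followed by an outcome described by $0\le X\le\one$, is
\begin{equation*}
\Tr\big(\rho\, e^{t_1\mc N}\mc J_{a_1}e^{(t_2-t_1)\mc N}\cdots\mc J_{a_k}e^{(T-t_k)\mc N}X\big).
\end{equation*}
We denote by $\bb P_\rho$ and $\bb E_\rho$ the corresponding law and expectation, and write $\bb P_\sigma$, $\bb E_\sigma$ if $\rho=\sigma^{\otimes N}$. The counting process is $Q_t=(Q^a_t)_{a\in A\cup B}$. We also fix a measurement, namely finitely many positive matrices $P_\omega\in\mf M$, $\omega\in\Omega$, with sum $\one$. It is performed on each particle at the final time, and $O\in\bb N^\Omega$ counts the outcomes.

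We next introduce the saddle point equations. Let $\mf X$ be the real vector space of the linear maps on $\mf M$ which preserve self-adjointness. Let $\mf B\subset\mf X$ be the subspace of the maps $X\mapsto \ell^*X+X\ell$, $\ell\in\mf M$. Then
\begin{equation}
\label{dec}
\mc L_{N,\lambda}=\sum_iU_\lambda^{(i)}+\frac 1N\sum_{i<j}W_\lambda^{(ij)}+\frac 1N\sum_i\widetilde U_\lambda^{(i)},
\end{equation}
where $U_\lambda X=\mathrm i[h,X]+\sum_{a\in A}(e^{\lambda_a}\ell_a^*X\ell_a-\frac 12\{\ell_a^*\ell_a,X\})$, the map $\widetilde U_\lambda$ is the analogous sum over $B$, and
\begin{equation*}
W_\lambda X=\mathrm i[v,X]+\sum_{a\in B}\ \sum_{(i,j)=(1,2),(2,1)}\Big(e^{\lambda_a}\ell_a^{(i)*}X\ell_a^{(j)}-\frac 12\{\ell_a^{(i)*}\ell_a^{(j)},X\}\Big).
\end{equation*}
Each term of $W_\lambda$ multiplies each factor on one side only, and such multiplications belong to $\mf B+\mathrm i\mf B$. As $W_\lambda$ preserves self-adjointness, it is a symmetric tensor with
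\begin{equation}
\label{oneside}
W_\lambda\in\mf B\otimes\mf B .
\end{equation}
For $m$ in the dual space $\mf X^*$, let $W_\lambda m\in\mf B$ be the contraction of $W_\lambda$ with $m$, and set $\mc H(m,\lambda):=m(U_\lambda)+\frac 12 m(W_\lambda m)$.

The typical behavior under $\bb P_\sigma$ is described by the mean field equation
\begin{equation}
\label{mf}
\dot\sigma_t=(U_0+W_0m_t)^\dagger\sigma_t,\qquad m_t(x)=\Tr(\sigma_t\,x\one),\qquad\sigma_0=\sigma .
\end{equation}
This is a Lindblad equation with a state dependent Hamiltonian, because $W_0(\one\otimes\one)=0$. The typical path of $Q/N$ is $\bar q^{\,\sigma}_t:=\int_0^t\nabla_\lambda\mc H(m_u,0)\,du$. Its velocity has components $\Tr(\sigma_t\ell_a^*\ell_a)$ for $a\in A$ and $|\Tr(\sigma_t\ell_a)|^2$ for $a\in B$.

Fix a partition of $(0,T]$ into consecutive intervals $I_1,\dots,I_p$. Let $Y\in\bb Z^D$ collect the increments $Y_{a,k}$ of $Q^a$ in $I_k$ and the numbers $Y_\omega=O_\omega$. For $\lambda\in\bb R^D$ and $t\in I_k$ we write $\lambda_t=(\lambda_{a,k})_a$. Let $\mc F$ be the set of the functions on $\bb R^D$ which are the sum of an affine function and a smooth one with compact support. Given $f\in\mc F$, $q\in\bb R^D$, and a bounded measurable $m:[0,T]\to\mf X^*$, set $\lambda=\nabla f(q)$ and solve in $\mf M$
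\begin{equation}
\label{lin}
\begin{aligned}
-\dot e_t&=(U_{\lambda_t}+W_{\lambda_t}m_t)\,e_t, & e_T&=\textstyle\sum_\omega e^{\lambda_\omega}P_\omega,\\
\dot\psi_t&=(U_{\lambda_t}+W_{\lambda_t}m_t)^\dagger\psi_t, & \psi_0&=\sigma .
\end{aligned}
\end{equation}
The generator is the sum of an element of $\mf B$ and a completely positive map. Hence $e_t$ is positive definite and $z:=\Tr(\psi_te_t)$ is a strictly positive constant. The \emph{action} is
\begin{equation*}
S_f(m,q):=f(q)-\langle\lambda,q\rangle+\log z-\frac 12\int_0^T m_t(W_{\lambda_t}m_t)\,dt .
\end{equation*}
We call $(m,q)$ an \emph{instanton} for $f$ if, for all $t\in[0,T]$ and $x\in\mf X$,
\begin{equation}
\label{inst}
m_t(x)=\frac{\Tr(\psi_t\,xe_t)}z,\quad
q_{a,k}=\int_{I_k}\!\partial_{\lambda_a}\mc H(m_t,\lambda_t)\,dt,\quad
q_\omega=\frac{e^{\lambda_\omega}\Tr(\psi_TP_\omega)}z .
\end{equation}

\begin{theorem}
\label{t:fixT}
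Fix $T>0$ and a state $\sigma\in\mf M$. Under $\bb P_\sigma$, the pair $(Q/N,O/N)$ satisfies a large deviation principle with speed $N$ on $D([0,T];\bb R^{A\cup B})\times\bb R^\Omega$. The rate function is good, and it is finite only on continuous paths. Moreover, for each partition and each $f\in\mc F$ there is an instanton $(m,q)$ such that
\begin{equation*}
\lim_{N\to\infty}\frac 1N\log\bb E_\sigma\, e^{Nf(Y/N)}=S_f(m,q).
\end{equation*}
\end{theorem}

Our second result concerns the joint limit in $N$ and $T$.

\begin{theorem}
\label{t:long}
For each $\lambda$, the limit \eqref{thetaN} exists and does not depend on the initial state, and $\theta(\lambda):=\lim_N\theta_N(\lambda)/N$ exists in $\bb R$. Let $J$ be the Legendre transform of $\theta$. Then, for each closed $\mc C$ and each open $\mc O$ in $\bb R^{A\cup B}$,
\begin{align*}
\varlimsup_{N,T\to\infty}\ \sup_\rho\ \frac 1{NT}\log\bb P_\rho\Big(\frac{Q_T}{NT}\in\mc C\Big)&\le-\inf_{\mc C}J,\\
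\varliminf_{N,T\to\infty}\ \inf_\rho\ \frac 1{NT}\log\bb P_\rho\Big(\frac{Q_T}{NT}\in\mc O\Big)&\ge-\inf_{\mc O}J,
\end{align*}
where $\rho$ ranges over all the states in $\mf M^{\otimes N}$.

Suppose also that $h$, $v$, $\ell_a$ are real and that $\ell_{\bar a}=e^{-s_a/2}\ell_a^*$, where $a\mapsto\bar a$ is an involution preserving $A$ and $B$ and $s_{\bar a}=-s_a\in\bb R$. Then the fluctuation theorem $J(\check q)-J(q)=\langle s,q\rangle$ holds, with $\check q_a=q_{\bar a}$.
\end{theorem}

\noindent\emph{Remark.} In particular, the two iterated limits give the same rate function. The proof also shows that, for every $T$, the action $S_f$ provided by Theorem~\ref{t:fixT} for $Nf(Y/N)=\langle\lambda,Q_T\rangle$ satisfies $|\theta(\lambda)-S_f/T|\le C_\lambda/T$.

\medskip
The support of a stationary state is invariant under all the $\ell_a^{(i)}$, $a\in A$. By (\textbf{A}), every stationary state is therefore positive definite, and hence there is only one. We denote it by $\bar\rho_N$. The last result needs a condition on the mean field flow:
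\begin{itemize}
\item[(\textbf{B})] equation \eqref{mf} has finitely many equilibria $\zeta_1,\dots,\zeta_\nu$, and each solution converges to one of them.
\end{itemize}
The equilibria need not be stable or hyperbolic.

\begin{theorem}
\label{t:stat}
Assume also \emph{(\textbf{B})}. Then, for each measurement $\{P_\omega\}$, the law of $O/N$ in the state $\bar\rho_N$ satisfies a large deviation principle with speed $N$.
\end{theorem}

\noindent\emph{Remark.} By contraction, the same holds for the spectral distribution of $N^{-1}\sum_ix^{(i)}$ in $\bar\rho_N$, for each self-adjoint $x\in\mf M$. We prove that the quasi-potential exists, but we do not give a formula for it.

\medskip
The Harnack inequality is proved in Section~\ref{s:har}. Theorems~\ref{t:fixT}, \ref{t:long}, and \ref{t:stat} are proved in Sections~\ref{s:fix}, \ref{s:long}, and \ref{s:stat}, respectively. Section~\ref{s:ex} presents a bistable model to which they all apply.

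\section{A Harnack inequality}
\label{s:har}

Let $RX:=d^{-1}\Tr(X)\one$ on $\mf M$, and set $R_i:=R^{(i)}$ and $R_S:=\prod_{i\in S}R_i$. For $c\in(0,1)$, let $\mc K_c$ be the cone of the positive $X\in\mf M^{\otimes N}$ such that $X\ge cR_iX$ for all $i$. As the $R_i$ are positive and commute, each $X\in\mc K_c$ satisfies
\begin{equation}
\label{doeb}
R_SX\le c^{-|S|}X,\qquad X\ge(c/d)^N\Tr(X)\,\one .
\end{equation}

Fix a partition and $f\in\mc F$. Let $F_N(n):=e^{Nf(n/N)}$ and let $\Lambda$ bound the partial derivatives of $f$. We work in the Banach space of the families $X=(X(n))_{n\in\bb Z^D}$ in $\mf M^{\otimes N}$ with norm $\sup_n\|X(n)\|/F_N(n)$, ordered pointwise. Let $\tau_{a,k}$ be the shift which increases the argument $n_{a,k}$ by one. Given $\eta\in[0,1]$ and $t\in I_k$, let $\mc G_t$ be obtained from
\begin{equation*}
\mc L_{N,\lambda}+\eta\sum_iR_i
\end{equation*}
by replacing $e^{\lambda_a}$ with $\tau_{a,k}$. The role of $\eta$ will appear in Lemma~\ref{t:defin}. Let $E_t=\Gamma_{t,T}E_T$ be the solution to
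\begin{equation}
\label{back}
-\dot E_t=\mc G_tE_t,\qquad
E_T(n)=\sum_{\omega\in\Omega^N}F_N\big(n+O(\omega)\big)P_{\omega_1}\otimes\cdots\otimes P_{\omega_N}.
\end{equation}
The propagators $\Gamma_{t,u}$ are positive and commute with the shifts. We set $Z_N:=\Tr(\sigma^{\otimes N}E_0(0))$. For $\eta=0$, expanding in the jumps gives $Z_N=\bb E_\sigma e^{Nf(Y/N)}$.

\begin{lemma}
\label{t:har}
There is $c_0>0$, depending only on $\Lambda$ and on $h,v,\ell_a$, such that the following statements hold for $c\le c_0$ and all $N$.
\begin{itemize}
\item[(i)] $E_t(n)\in\mc K_c$ for all $t\in[0,T]$ and $n\in\bb Z^D$.
\item[(ii)] The semigroup generated by $\mc L_{N,0}^\dagger$ preserves $\mc K_c$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two elementary bounds. The Choi matrix of $R$ is a positive multiple of the identity. Hence for each $x\in\mf X$ there is $C$ such that $x_\pm=(CR\pm x)/2$ are completely positive. Writing $x=x_+-x_-$, we get
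\begin{equation}
\label{el1}
\pm X\le E\quad\Longrightarrow\quad\pm x^{(i)}X\le CR_iE .
\end{equation}
Next, $\pm(\ell^*E+E\ell)\le c^{-1/2}E+c^{1/2}\ell^*E\ell$ for $E\ge0$. Together with \eqref{el1}, this gives
\begin{equation}
\label{el2}
E\in\mc K_c,\ y\in\mf B\quad\Longrightarrow\quad\pm y^{(j)}E\le Cc^{-1/2}E,
\end{equation}
where $C$ depends only on $y$.

For each unit shift $\tau$ we have $e^{-\Lambda}E_t\le\tau E_t\le e^\Lambda E_t$, because this is true at $t=T$. For $t\in I_k$ let $\mc A_iX:=X+\sum_{a\in A}\ell_a^{(i)*}(\tau_{a,k}X)\ell_a^{(i)}$. The family $X_i:=E-cR_iE$ solves
\begin{equation}
\label{Xi}
-\dot X_i=(\mc G-\mc A_i)X_i+\mc A_iX_i+c\,[\mc G,R_i]E .
\end{equation}
By (\textbf{A}), the map $X\mapsto X+\sum_{a\in A}\ell_a^*X\ell_a$ has a positive definite Choi matrix. It therefore exceeds $\kappa R$ by a completely positive map, for some $\kappa>0$. By \eqref{el1},
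\begin{equation*}
\mc A_iX_i\ge(\kappa e^{-\Lambda}-Cc)R_iE .
\end{equation*}
In view of \eqref{dec} and \eqref{oneside}, $[\mc G,R_i]$ is a sum of a bounded number of terms, each possibly multiplied by a shift. They have the form $x^{(i)}$ or $N^{-1}\sum_{j\ne i}x^{(i)}y^{(j)}$, with bounded $x\in\mf X$ and $y\in\mf B$. If $X_j\ge0$ for all $j$ at some time, then \eqref{el2} and \eqref{el1} give, at that time,
\begin{equation}
\label{source}
\mc A_iX_i+c\,[\mc G,R_i]E\ge(\kappa e^{-\Lambda}-C\sqrt c)R_iE\ge0
\end{equation}
provided $c$ is small.

Say that $X$ is strictly positive if $X\ge\delta F_N\one$ for some $\delta>0$. This is an open condition among self-adjoint families. Let $E'$ be defined as $E_T$, but without counting the outcome $\omega_i$. Then $R_iE'=E'$ and $e^{-\Lambda}E'\le E_T\le e^\Lambda E'$. Thus $R_iE_T\le e^{2\Lambda}E_T$, and $X_i(T)$ is strictly positive if $c<e^{-2\Lambda}$.

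Suppose there is a largest time $t<T$ at which some $X_i$ is not strictly positive. Then \eqref{source} holds in $[t,T]$. The operator $\mc G-\mc A_i$ is the sum of $\mc N-\mathrm{id}$ and a positive map, so Duhamel's formula in \eqref{Xi} gives $X_i(t)\ge e^{-(T-t)}e^{(T-t)\mc N}X_i(T)$. Since $e^{(T-t)\mc N}X=K^*XK$ with $K$ invertible, $X_i(t)$ is strictly positive. This contradiction proves (i).

The space $\mf B$ is stable under $\dagger$, we have $R^\dagger=R$, and $\one$ and the $\ell_a^*$, $a\in A$, span $\mf M$. The same argument, without shifts, thus applies to $\mc L_{N,0}^\dagger$ and to the initial condition $X+\delta\one$ with $X\in\mc K_c$. Letting $\delta\downarrow0$ gives (ii).
\end{proof}

\section{Mean field asymptotic in a finite time interval}
\label{s:fix}

Fix $c$ as in Lemma~\ref{t:har}. Since $R$ is in the interior of the cone of completely positive maps, $\mf X$ has a basis $\{b_\alpha\}$ of completely positive maps with $\sum_\alpha b_\alpha=R$. For $\eta>0$, the action and the instantons are defined with $U_\lambda+\eta R$ in place of $U_\lambda$. We denote by $\mc I_f^\eta$ the set of the instantons such that $0\le m_t(b_\alpha)\le1/c$ for all $t$ and $\alpha$.

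\begin{proposition}
\label{t:lap}
For each $\eta\in[0,1]$, the limit $\lim_NN^{-1}\log Z_N$ exists and belongs to $S_f(\mc I_f^\eta)$. If $f$ is linear, it is at most $\eta T+\max\{f(q):(m,q)\in\mc I_f^\eta\}$.
\end{proposition}

We first deduce the large deviation principle from this statement.

\begin{proof}[Proof of Theorem~\ref{t:fixT}]
The total jump intensity is at most $\|\sum_a\mc J_a\one\|\le CN$. By comparison with a Poisson process, $Q/N$ is $C$-exponentially tight in the sense of \cite[\S4.4]{FK}. In particular $Y/N$ is exponentially tight. By uniform approximation on compact sets, the existence of $\lim_NN^{-1}\log\bb E_\sigma e^{Nf(Y/N)}$ then extends from $\mc F$ to all bounded continuous $f$. Bryc's theorem \cite[Thm.~4.4.2]{DZ} yields the large deviation principle for $Y/N$, for every partition. A $C$-exponentially tight sequence whose finite dimensional distributions satisfy large deviation principles satisfies one in the Skorohod space, with a good rate function which is finite only on continuous paths \cite[Thms.~4.13 and 4.28]{FK}. The last assertion is Proposition~\ref{t:lap} for $\eta=0$.
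\end{proof}

The proof of Proposition~\ref{t:lap} requires three lemmata.

\begin{lemma}
\label{t:sard}
The set $\mc I_f^\eta$ is compact in $C([0,T];\mf X^*)\times\bb R^D$, and $S_f(\mc I_f^\eta)$ has zero Lebesgue measure.
\end{lemma}

\begin{proof}
On $\mc I_f^\eta$ the coefficients in \eqref{lin} are bounded and $z$ is bounded away from zero. By \eqref{inst}, $q$ is bounded and $m$ is uniformly Lipschitz. Compactness follows. We note that these bounds depend only on $\Lambda$, $T$, and the model.

Write the first equation in \eqref{inst} as $m=\Phi(m,q)$. The maps $\Phi$ and $S_f$ are smooth. By Duhamel's formula, the derivative of $S_f$ in the direction $\delta m$ is $\int(\Phi_t-m_t)(W_{\lambda_t}\delta m_t)\,dt$, which vanishes at an instanton. When $\Phi=m$, the derivative of $\log z-\frac 12\int m_t(W_{\lambda_t}m_t)\,dt$ with respect to $\lambda$ is given by the right hand sides of the last two equations in \eqref{inst}. Thus $\nabla_qS_f$ vanishes at an instanton as well.

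The derivative of $\Phi$ maps bounded sets to uniformly Lipschitz paths, so it is compact. Hence $m-\Phi(m,q)$ has a Fredholm derivative. By the Lyapunov-Schmidt reduction, its zero set is locally contained in a smooth finite dimensional submanifold. The instantons are critical points of the restriction of $S_f$ to this submanifold, and Sard's theorem concludes the proof.
\end{proof}

Set $M_\alpha:=N^{-1}\sum_ib_\alpha^{(i)}$. For $g:\bb R^D\to\bb R$, let $E^g_T$ be defined as in \eqref{back} with $g(\cdot/N)F_N$ in place of $F_N$. A \emph{monomial} is an expression
\begin{equation*}
G=g(q)\,m_{t_1}(b_{\alpha_1})\cdots m_{t_k}(b_{\alpha_k}),\qquad k\ge0,
\end{equation*}
where $g$ is continuous and constant outside a compact set. After arranging the times in increasing order, with ties broken by the index, we set
\begin{equation*}
\langle G\rangle_N:=Z_N^{-1}\Tr\Big(\sigma^{\otimes N}\big(\Gamma_{0,t_1}M_{\alpha_1}\Gamma_{t_1,t_2}\cdots M_{\alpha_k}\Gamma_{t_k,T}E_T^g\big)(0)\Big).
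\end{equation*}
We say that $M_{\alpha_i}$ is \emph{inserted} at time $t_i$. By Lemma~\ref{t:har}, $\pm X\le E_t$ implies $\pm M_\alpha X\le c^{-1}E_t$. Therefore, for any bounded $g$,
\begin{equation}
\label{ins}
|\langle G\rangle_N|\le c^{-k}\|g\|_\infty .
\end{equation}
A shift by $u\in\bb Z^D$ commutes with all the maps above. Inserting it replaces $g(q)$ with $g(q+u/N)e^{N[f(q+u/N)-f(q)]}$, which converges uniformly to $g(q)e^{\langle u,\nabla f(q)\rangle}$. In the limit, $\tau_{a,k}$ thus acts as the multiplication by $e^{\lambda_{a,k}}$, where $\lambda=\nabla f(q)$.

The next lemma shows that the maps $M_\alpha$ become classical random fields.

\begin{lemma}
\label{t:defin}
Let $\eta>0$. For each sequence $N\to\infty$ there are a subsequence, a set $\mc S\subset[0,T]$ of full measure, and a probability $\pi$ on the pairs $(m,q)$ with $0\le m_t(b_\alpha)\le1/c$, such that $\langle G\rangle_N\to\int G\,d\pi$ for all monomials with times in $\mc S$. The times need not be distinct.
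\end{lemma}

\begin{proof}
The commutator $[M_\alpha,M_\beta]$ is $N^{-1}$ times a fixed linear combination of the $M$'s. By \eqref{dec}, $[\mc G_t,M_\alpha]$ is then a polynomial of degree two in the $M$'s, affine in the shifts, with bounded coefficients. By \eqref{ins}, $\langle G\rangle_N$ is uniformly Lipschitz in the times as long as their order is fixed, and it jumps by $O(1/N)$ when two of them cross. We apply the Arzel\`a-Ascoli theorem, a diagonal argument, and \eqref{ins}. Along a subsequence, every $\langle G\rangle_N$ converges uniformly to a continuous function $w_{g,\alpha}(t_1,\dots,t_k)$.

Expand $Z_N$ in the jump maps and in $\eta\sum_iR_i=\eta N\sum_\alpha M_\alpha$. All the terms are nonnegative. After normalization they define a joint law for $Y$ and for point processes $\xi_\alpha$ on $[0,T]$, where $\xi_\alpha$ records the occurrences of $M_\alpha$. Mark $k$ distinct occurrences and resum the others. This shows that the factorial moment densities of the $\xi_\alpha$, weighted by $g(Y/N)$, are $(\eta N)^k\langle G\rangle_N$. Marking one jump gives in the same way
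\begin{equation}
\label{camp}
\langle q_{a,k}\,G\rangle_N=\int_{I_k}\big\langle(N^{-1}\tau_{a,k}\mc J_a)(t)\,G\big\rangle_N\,dt,
\end{equation}
where on the right the indicated map is inserted at time $t$. Since $N^{-1}\mc J_a$ is a polynomial in the $M$'s with bounded coefficients, the choice $G=1$ shows that $Y/N$ has bounded mean. By \eqref{ins}, each moment of $\xi_\alpha([0,T])/(\eta N)$ is bounded.

Along a further subsequence, $(\xi/(\eta N),Y/N)$ thus converges in law to some $(\mu,q)$. The diagonal contributions to the moments vanish in the limit. Hence the moment measures of $\mu$, weighted by $g(q)$, have densities $w_{g,\alpha}$. In particular, the $k$-th moment of $\mu_\alpha(I)$ is at most $(|I|/c)^k$ for each interval $I$ and each $k$. It follows that $\mu_\alpha(dt)=m_t(b_\alpha)\,dt$ with $0\le m_t(b_\alpha)\le1/c$. Let $\pi$ be the law of $(m,q)$.

Let $\mc S$ be the set of the times $t$ such that, $\pi$ a.s., $\delta^{-1}\mu_\alpha([t,t+\delta])\to m_t(b_\alpha)$ as $\delta\downarrow0$ for all $\alpha$. It has full measure by the theorems of Lebesgue and Fubini. For times in $\mc S$, dominated convergence and the continuity of $w_{g,\alpha}$ give $\int G\,d\pi=w_{g,\alpha}(t_1,\dots,t_k)$.
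\end{proof}

\begin{lemma}
\label{t:cav}
Along the subsequence in Lemma~\ref{t:defin},
\begin{equation*}
\frac{Z_{N+j}}{Z_N}\longrightarrow\int e^{jS_f}\,d\pi,\qquad j=1,2 .
\end{equation*}
Moreover, $\pi$ is concentrated on $\mc I_f^\eta$, if paths which agree a.e.\ are identified.
\end{lemma}

\begin{proof}
\emph{Step 1. Adding $j$ particles.}
Let $u^\alpha$ and $W^{\alpha\beta}$ be the coordinates of $U_\lambda+\eta R$ and $W_\lambda$, with $e^{\lambda_a}$ replaced by the shifts. Summing over repeated indices, \eqref{dec} reads
\begin{equation*}
\mc G^{N}=Nu^\alpha M_\alpha+\frac N2W^{\alpha\beta}M_\alpha M_\beta+\widetilde u^\alpha M_\alpha ,
\end{equation*}
for some $\widetilde u^\alpha$ independent of $N$. In the system with $N+j$ particles, $M_\alpha$ is replaced by $(NM_\alpha+B_\alpha)/(N+j)$, where $B_\alpha=\sum_{i>N}b_\alpha^{(i)}$. Therefore
\begin{equation}
\label{pert}
\mc G^{N+j}-\mc G^N=u^\alpha B_\alpha+W^{\alpha\beta}B_\alpha M_\beta-\frac j2W^{\alpha\beta}M_\alpha M_\beta+O(1/N).
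\end{equation}
The remainder is a polynomial of degree two in the $M$'s and $B$'s, affine in the shifts, with coefficients $O(1/N)$. As for the final condition, $f\in\mc F$ implies
\begin{equation}
\label{ratio}
\frac{F_{N+j}(Nq+u)}{F_N(Nq)}\longrightarrow\exp\big\{j\,[f(q)-\langle\lambda,q\rangle]+\langle\lambda,u\rangle\big\},\qquad\lambda=\nabla f(q),
\end{equation}
uniformly in $q$ for each $u\in\bb Z^D$. The left hand side is at most $Ce^{\Lambda|u|_1}$.

Expand $Z_{N+j}\langle G\rangle_{N+j}/Z_N$ in a Dyson series in the perturbation \eqref{pert}, and sum over the outcomes of the $j$ new particles. Each term is a time integral of the product of a matrix element on the new particles and a bracket $\langle\cdot\rangle_N$. The shifts and the new outcomes enter this bracket only through the left hand side of \eqref{ratio}. By \eqref{ins}, the contribution of order $k$ is at most $C^{k+1}T^k/k!$, uniformly in $N$. We may thus pass to the limit term by term, using Lemma~\ref{t:defin}. This replaces $M_\beta$ by $m_t(b_\beta)$ and each shift by the corresponding $e^{\lambda_{a,k}}$. Consequently \eqref{pert} becomes
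\begin{equation*}
\sum_{i>N}\big(U_{\lambda_t}+\eta R+W_{\lambda_t}m_t\big)^{(i)}-\frac j2\,m_t(W_{\lambda_t}m_t),
\end{equation*}
and the final condition of the new particles becomes $e^{j[f(q)-\langle\lambda,q\rangle]}e_T^{\otimes j}$. Resumming,
\begin{equation}
\label{cav}
\frac{Z_{N+j}}{Z_N}\langle G\rangle_{N+j}\longrightarrow\int G\,e^{jS_f}\,d\pi .
\end{equation}
The choice $G=1$ gives the first statement.

\smallskip
\noindent\emph{Step 2. Self-consistency.}
Take $j=1$ and $t\in\mc S$. By permutation invariance, $\langle m_t(b_\alpha)G\rangle_{N+1}$ does not change if the average inserted at time $t$ is replaced by $b_\alpha^{(N+1)}$. We apply Step~1 to both expressions. In the second one the factor $z$ is replaced by $\Tr(\psi_t\,b_\alpha e_t)$. Hence
\begin{equation*}
\int\Big[m_t(b_\alpha)-\frac{\Tr(\psi_t\,b_\alpha e_t)}z\Big]G\,e^{S_f}\,d\pi=0 .
\end{equation*}
The monomials with times in $\mc S$ span an algebra of bounded functions which generates, up to null sets, the $\sigma$-algebra. By Fubini's theorem, the first equation in \eqref{inst} thus holds $\pi$ a.s.\ for a.e.\ $t$. Similarly, in $\langle q_\omega G\rangle_{N+1}$ we may replace $q_\omega$ by the indicator that the last particle has outcome $\omega$. This gives the third equation. Finally, we pass to the limit in \eqref{camp}, with $g$ of compact support. The inserted map becomes $\partial_{\lambda_a}\mc H(m_t,\lambda_t)$, which gives the second equation.
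\end{proof}

\begin{proof}[Proof of Proposition~\ref{t:lap}]
Let first $\eta>0$. Set $r_N:=Z_{N+1}/Z_N$ and $\Sigma:=\exp S_f(\mc I_f^\eta)$. By Lemma~\ref{t:sard}, $\Sigma$ is a compact subset of $(0,\infty)$ with empty interior. By Lemma~\ref{t:cav}, $(r_N)$ is bounded and each limit point $(r,r')$ of $(r_N,r_{N+1})$ satisfies
\begin{equation*}
r=\int x\,d\varpi(x),\qquad rr'=\int x^2\,d\varpi(x)
\end{equation*}
for some probability $\varpi$ on $\Sigma$. Hence $r'\ge r$, and equality implies $r\in\Sigma$.

Fix $x\notin\Sigma$. If $r_N\ge x>r_{N+1}$ held for infinitely many $N$, we would get a limit point with $r=r'=x$, which is impossible. So $r_N$ eventually stays on one side of $x$. Such points $x$ are dense, hence $r_N$ converges. Its limit satisfies $r=r'$ and therefore belongs to $\Sigma$. This proves the first statement for $\eta>0$.

Let $f$ be linear. Then $\log Z_N$ is a convex function of $f$, equal to $\eta NT$ at $f=0$. Thus $N^{-1}\log Z_N\le\eta T+\langle f(q)\rangle_N$. By \eqref{camp} with $G=1$ and by \eqref{inst}, $\langle f(q)\rangle_N\to\int f(q)\,d\pi$ along the subsequence. The second statement follows.

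Finally, \eqref{ins} gives $0\le\partial_\eta N^{-1}\log Z_N\le CT$, uniformly in $N$ and $\eta$. The limit thus exists also for $\eta=0$, and it is continuous in $\eta$. By the uniform bounds in the proof of Lemma~\ref{t:sard}, elements of $\mc I_f^\eta$ converge along subsequences, as $\eta\downarrow0$, to elements of $\mc I_f^0$, and so do their actions. Both statements therefore extend to $\eta=0$.
\end{proof}

We shall also need the following form of the law of large numbers.

\begin{lemma}
\label{t:lln}
For each $T,\delta>0$ there is $\gamma>0$ such that, for large $N$ and all $\sigma$,
\begin{equation*}
\bb P_\sigma\Big(\sup_{t\le T}|Q_t/N-\bar q^{\,\sigma}_t|>\delta\Big)\le e^{-\gamma N}.
\end{equation*}
\end{lemma}

\begin{proof}
Consider an instanton for $f=0$ and $\eta=0$. Eliminating $m$ by \eqref{inst}, the pair $(\psi,e)$ solves an ordinary differential equation, which is smooth where $z>0$, with $e_T=\one$. Since $U_0\one=0$ and $W_0(\one\otimes\one)=0$, the set $\{e=\one\}$ is invariant for this equation in both time directions. Hence $e\equiv\one$, and $\psi$ is the solution to \eqref{mf}.

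Fix $\lambda$ and $t$, and set $\phi_N(\sigma,u):=N^{-1}\log\bb E_\sigma e^{u\langle\lambda,Q_t\rangle}$ for $|u|\le1$. By Proposition~\ref{t:lap}, it has a limit $\phi$, convex in $u$. As $u\to0$, the corresponding instantons converge, by compactness, to the one just found. The second statement of Proposition~\ref{t:lap} then gives $\phi(\sigma,u)\le u\langle\lambda,\bar q_t^{\,\sigma}\rangle+o(u)$. By convexity, $\phi(\sigma,u)/u\downarrow\langle\lambda,\bar q^{\,\sigma}_t\rangle$ as $u\downarrow0$.

Let $E\in\mc K_c$. The derivative of $\Tr(\sigma^{\otimes N}E)$ in a self-adjoint direction $\chi$ is bounded by $d\|\chi\|\sum_i\Tr(\sigma^{\otimes N}R_iE)\le Nd\|\chi\|c^{-1}\Tr(\sigma^{\otimes N}E)$. The functions $\phi_N(\cdot,u)$ are thus uniformly Lipschitz, and they converge uniformly. By Dini's theorem, the limit as $u\downarrow0$ is also uniform in $\sigma$. The exponential Chebyshev inequality gives the claim at each fixed time. The monotonicity of $Q$ and the Lipschitz continuity of $\bar q^{\,\sigma}$ give it uniformly in time.
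\end{proof}

\section{Long time asymptotic of the counting statistics}
\label{s:long}

We use subadditivity and concatenation in time, as in \cite{BDGJL,BD}. The path which joins two given points at a negligible cost is replaced here by \eqref{doeb}.

\begin{proof}[Proof of Theorem~\ref{t:long}]
\emph{Step 1. The free energy.}
Let $X_T:=e^{T\mc L_{N,\lambda}}\one$, so that $\bb E_\rho e^{\langle\lambda,Q_T\rangle}=\Tr(\rho X_T)$. Let $x_T^-$ and $x_T^+$ be the smallest and largest eigenvalues of $X_T$. Since the semigroup is positive, $x^-$ is supermultiplicative and $x^+$ is submultiplicative. Lemma~\ref{t:har} for a linear $f$ and \eqref{doeb} give $x_T^+\le(d/c)^Nx_T^-$, where $c$ does not depend on $N$ and $T$. Hence $T^{-1}\log x_T^\pm$ have a common limit $\theta_N(\lambda)$, and $x_T^-\le e^{T\theta_N(\lambda)}\le x_T^+$. It follows that, for every state $\rho$,
\begin{equation}
\label{unif}
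\Big|\frac 1{NT}\log\bb E_\rho\,e^{\langle\lambda,Q_T\rangle}-\frac{\theta_N(\lambda)}N\Big|\le\frac{\log(d/c)}T .
\end{equation}
For $\rho=\sigma^{\otimes N}$, the first term converges as $N\to\infty$ by Theorem~\ref{t:fixT}. Since $T$ is arbitrary, $\theta_N(\lambda)/N$ is a Cauchy sequence. By \eqref{unif}, the first term then tends to $\theta(\lambda)$ as $N,T\to\infty$, uniformly in $\rho$. The upper bound follows from the G\"artner-Ellis theorem \cite[Thm.~2.3.6]{DZ}.

\smallskip
\noindent\emph{Step 2. The lower bound.}
We have to show that, for each $\delta>0$,
\begin{equation}
\label{low}
\varliminf_{N,T\to\infty}\ \inf_\rho\ \frac 1{NT}\log\bb P_\rho\big(|Q_T/(NT)-q|<\delta\big)\ge-J(q).
\end{equation}
By convexity it is enough to consider $q$ in the relative interior of the domain of $J$. Then $q\in\partial\theta(\lambda)$ for some $\lambda$. If $\theta$ is differentiable at $\lambda$, the laws tilted by $e^{\langle\lambda,Q_T\rangle}$ concentrate at $q$, uniformly in $\rho$, and \eqref{low} follows.

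In general, by \cite[Thm.~25.6]{Rock}, $q=\sum_ip_iq_i$ is a finite convex combination, with $p_i>0$, of limits of $\nabla\theta$ along points of differentiability converging to $\lambda$. We have $J(\nabla\theta(\lambda'))=\langle\lambda',\nabla\theta(\lambda')\rangle-\theta(\lambda')$. We can therefore choose gradients $q_i'$ such that $|\sum_ip_iq_i'-q|<\delta/2$ and $\sum_ip_iJ(q_i')$ is arbitrarily close to $\langle\lambda,q\rangle-\theta(\lambda)=J(q)$. Split $[0,T]$ into intervals of lengths $p_iT$, and require that in the $i$-th one the jump rate per particle is within $\delta/2$ of $q_i'$. Given the past, the jumps in each interval have law $\bb P_{\rho'}$ for some state $\rho'$. Since \eqref{low} holds at $q_i'$ uniformly in the state, it follows at $q$.

\smallskip
\noindent\emph{Step 3. The symmetry.}
Under the additional hypotheses, $\mc J_a^\dagger=e^{s_a}\mc J_{\bar a}$. Complex conjugation of the matrix entries thus intertwines $\mc L_{N,\lambda}^\dagger$ and $\mc L_{N,\lambda'}$, where $\lambda'_a=\lambda_{\bar a}-s_a$. Hence $\Tr X_T$ is the same for $\lambda$ and $\lambda'$, and $\theta(\lambda)=\theta(\lambda')$. Consequently $J(q)=\sup_\lambda\{\langle\lambda',q\rangle-\theta(\lambda)\}=J(\check q)-\langle s,q\rangle$.
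\end{proof}

\section{Large deviations of the stationary state}
\label{s:stat}

As in \cite[Ch.~6]{FW}, we decompose the stationary evolution according to its visits to the equilibria. The visits are detected through the local noise, which does not alter the evolution. The main point is that after a long visit the state has forgotten its past, on the exponential scale and in the operator order. We begin with two inequalities for permutation invariant states.

Regard $\mf M$ as a Hilbert space with the Hilbert-Schmidt product, and let $du$ be the uniform probability on its unit sphere. If $\rho$ is a permutation invariant state, then $\rho^{1/2}$ is a symmetric unit vector of $\mf M^{\otimes N}$. Thus $\rho^{1/2}=D_N\int a_\rho(u)\,u^{\otimes N}du$, where $a_\rho(u):=\langle u^{\otimes N},\rho^{1/2}\rangle$ and $D_N\le(N+1)^{d^2}$ is the dimension of the symmetric subspace. The operator convexity of $X\mapsto XX^*$ gives the de Finetti reduction of \cite{CKR,DSW},
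\begin{equation}
\label{red}
\rho\le D_N^2\int|a_\rho(u)|^2\,(uu^*)^{\otimes N}\,du,\qquad|a_\rho(u)|\le1 .
\end{equation}

We call a state \emph{regular} if it is permutation invariant and belongs to $\mc K_c$. For such states \eqref{red} has a partial converse. Its proof uses the idea, taken from \cite{KAAV}, of recovering a vector by a polynomial of low degree.

\begin{lemma}
\label{t:rec}
For each $\epsilon>0$ there is $\gamma>0$ such that the following holds for large $N$. If $\rho$ is regular and $|a_\rho(u)|\ge e^{-\gamma N}$, then $(uu^*)^{\otimes N}\le e^{\epsilon N}\rho+e^{-\gamma N}\rho'$ for some permutation invariant state $\rho'$.
\end{lemma}

\begin{proof}
By \cite{BCWZ}, the indicator of $0$ on $\{0,\dots,N\}$ is approximated within $\delta\in[2^{-N},1/3]$ by a polynomial of degree $O(\sqrt{N\log(1/\delta)})$. Hence, given a small $x>0$, there are $\gamma\in(0,x)$ and, for large $N$, a polynomial $p$ of degree at most $xN$ such that $p(0)=1$ and $|p(k)|\le e^{-2\gamma N}$ for $k=1,\dots,N$.

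Let $\Theta_i$ be the orthogonal projection onto $u^\perp$ in the $i$-th factor, and set $\Theta_S:=\prod_{i\in S}\Theta_i$ and $\Psi:=p(\sum_i\Theta_i)\rho^{1/2}$. Then $\Psi=a_\rho(u)u^{\otimes N}+\Xi$, where $\Xi$ is symmetric and has norm at most $e^{-2\gamma N}$. Therefore
\begin{equation}
\label{split}
(uu^*)^{\otimes N}\le2e^{2\gamma N}(\Psi\Psi^*+\Xi\,\Xi^*).
\end{equation}
By Newton's formula, $\Psi=\sum_{|S|\le xN}p_{|S|}\Psi_S$, where $\Psi_S=\Theta_S\rho^{1/2}$ and $p_k$ is the $k$-th finite difference of $p$ at $0$. In particular $|p_k|\le2^k$.

Expand $\rho^{1/2}=\sum_lA_l\otimes B_l$, where $\{A_l\}$ is an orthonormal basis of eigenvectors of $\Theta_S$ in $\mf M^{\otimes S}$. The partial trace of $\rho$ over $S$ is $\sum_lB_lB_l^*$, and $\Theta_S$ deletes some terms of this sum. Thus $R_S(\Psi_S\Psi_S^*)\le R_S\rho$. The map $d^2R-\mathrm{id}$ is completely positive, so \eqref{doeb} gives $\Psi_S\Psi_S^*\le(d^2/c)^{|S|}\rho$. By convexity,
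\begin{equation*}
\Psi\Psi^*\le\Big(\sum_{k\le xN}2^k\binom Nk\Big)^2(d^2/c)^{xN}\rho .
\end{equation*}
For $x$ small enough, the lemma follows from \eqref{split}.
\end{proof}

We now choose convenient channels. Take $\kappa>0$ such that the map $X\mapsto X+\sum_{a\in A}\ell_a^*X\ell_a-\kappa RX$ has a positive definite Choi matrix. Its Kraus operators $\widetilde\ell_a$ then span $\mf M$. Take positive matrices $\Pi_l$ which span $\mf M$ and have sum $\one$. Replace the local channels by the $\widetilde\ell_a$ and by the \emph{probe} channels $X\mapsto\kappa d^{-1}\Tr(X)\Pi_l$, each of which is a finite sum of Kraus terms. This changes neither $\mc L_{N,0}$ nor \eqref{mf}, and the previous results apply to the new channels. Let $\widehat Q$ be the counting process of the probe channels.

Between two probe jumps, the state conditioned on $\widehat Q$ follows, up to a scalar, the Lindblad evolution with the local channels $\widetilde\ell_a$. For small $c$ this preserves $\mc K_c$, by Lemma~\ref{t:har}(ii). At a probe jump one applies $\sum_i\varphi^{(i)}$, where $\varphi(\sigma)=\kappa d^{-1}\Tr(\Pi_l\sigma)\one$. This also preserves $\mc K_c$, because $\varphi^{(i)}$ commutes with $R_j$ for $j\ne i$ and $R\varphi=\varphi$. Hence a regular state remains regular when it is evolved and conditioned on $\widehat Q$. The state $\bar\rho_N$ is regular, being the Ces\`aro limit of the evolution of $d^{-N}\one$. Each $\zeta_i$ is stationary for a one particle Lindblad generator satisfying (\textbf{A}), so it is positive definite. We fix $c$ so small that the $\zeta_i^{\otimes N}$ are regular too.

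For integer $k$ and $1\le i\le\nu$ set
\begin{equation*}
\Delta_k^i:=\sup_{0\le t\le1}\big|N^{-1}(\widehat Q_{k-1+t}-\widehat Q_{k-1})-t\kappa\,(\Tr\Pi_l\zeta_i)_l\big| .
\end{equation*}
Given $\delta>0$ and $y\in(0,\delta/4)$, let $\delta_k$ be independent uniform variables on $[\delta/2-y,\delta/2+y]$, independent of the system. The interval $(k-1,k]$ has \emph{type} $i$ if $\Delta^i_k<\delta_k$, and type $0$ if there is no such $i$. For small $\delta$ the type is unique. Let $\mc T_i\rho$ be the unnormalized state at time $1$ on the event that $(0,1]$ has type $i$. The map $\mc T_i$ is linear, positive, and does not increase the trace. By Lemma~\ref{t:lln}, $\Tr\mc T_i^L\zeta_i^{\otimes N}\to1$ for each fixed $L$. By \eqref{doeb}, a regular $\rho$ satisfies $\rho\ge(c/d)^N\zeta_i^{\otimes N}$. Thus, for large $N$,
\begin{equation}
\label{surv}
\Tr\mc T_i^L\rho\ge\tfrac 12(c/d)^N .
\end{equation}
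We write $[X]:=X/\Tr X$.

\begin{proposition}
\label{t:forget}
For each $\epsilon>0$ there are $\delta>0$ and $L\in\bb N$ such that, for each $y\in(0,\delta/4)$, each $i$, all large $N$, and all regular $\rho$,
\begin{equation*}
e^{-3\epsilon N}\,[\mc T_i^L\zeta_i^{\otimes N}]\le[\mc T_i^L\rho]\le e^{3\epsilon N}\,[\mc T_i^L\zeta_i^{\otimes N}].
\end{equation*}
\end{proposition}

\begin{proof}
We write $\mc T=\mc T_i$. All the constants can be chosen independent of $i$.

\smallskip
\noindent\emph{Step 1.} There are $\delta,\beta>0$ with the following property. If $\rho'$ is regular with $\Tr\mc T\rho'\ge e^{-\beta N}$, and $\rho$ is a permutation invariant state, then
\begin{equation}
\label{abs}
\mc T\rho\le e^{\epsilon N}\mc T\rho'+e^{-\beta N}\rho''
\end{equation}
for some permutation invariant state $\rho''$.

Let $\gamma$ be given by Lemma~\ref{t:rec} for $\epsilon/3$, and set $\epsilon':=\min\{\epsilon/3,\gamma/2\}$. Since $\zeta_i$ is positive definite, it has an open neighborhood $\mc U$ in which any two states satisfy $\sigma\le e^{\epsilon'}\sigma'$. The initial velocity of the typical probe path determines the initial state. By compactness, if $\delta$ is small, the typical probe paths from $\sigma\notin\mc U$ and from $\zeta_i$ are at uniform distance at least $2\delta$ in $[0,1]$. By Lemma~\ref{t:lln} there is $\gamma'>0$ such that $\Tr\mc T\sigma^{\otimes N}\le e^{-\gamma'N}$ for $\sigma\notin\mc U$. Fix $0<\beta<\min\{\gamma',\gamma/2\}$.

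Applying \eqref{red} to $\rho'$, we find $u$ with $uu^*\in\mc U$ and $|a_{\rho'}(u)|\ge e^{-\beta N}$. By Lemma~\ref{t:rec}, there is a permutation invariant state $\widetilde\rho$ such that, for all $\sigma\in\mc U$,
\begin{equation*}
\sigma^{\otimes N}\le e^{\epsilon'N}(uu^*)^{\otimes N}\le e^{2\epsilon N/3}\rho'+e^{-\gamma N/2}\widetilde\rho .
\end{equation*}
Now apply \eqref{red} to $\rho$, use this bound in $\mc U$, and apply $\mc T$. The part outside $\mc U$ then has trace at most $D_N^2e^{-\gamma'N}$, and \eqref{abs} follows.

\smallskip
\noindent\emph{Step 2.} Fix $n$ with $\beta(n-1)\ge\log(d/c)$. If $\rho'$ is regular with $\Tr\mc T^n\rho'\ge e^{-\beta N}$, then $\mc T^n\rho\le(n+1)e^{\epsilon N}\mc T^n\rho'$ for every permutation invariant state $\rho$.

Indeed, apply \eqref{abs} repeatedly to the remainder, using $[\mc T^k\rho']$ in place of $\rho'$ at stage $k=0,\dots,n-1$. This gives
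\begin{equation*}
\mc T^n\rho\le\sum_{k=0}^{n-1}e^{(\epsilon-\beta k)N}\frac{\mc T^n\rho'}{\Tr\mc T^k\rho'}+e^{-\beta nN}\one .
\end{equation*}
Each term of the sum is at most $e^{\epsilon N}\mc T^n\rho'$. By \eqref{doeb} and the choice of $n$, the last term is at most $\mc T^n\rho'$.

\smallskip
\noindent\emph{Step 3.} Take $L=n^2$. For large $N$, \eqref{surv} gives $\Tr\mc T^L\rho\ge e^{-\beta nN}$. There is thus $k\in\{0,n,\dots,L-n\}$ such that $\Tr\mc T^n[\mc T^k\rho]\ge e^{-\beta N}$. The same inequality holds for $\zeta_i^{\otimes N}$ in place of $\rho$. By Step~2, each of $\mc T^n[\mc T^k\rho]$ and $\mc T^n[\mc T^k\zeta_i^{\otimes N}]$ is at most $(n+1)e^{\epsilon N}$ times the other. We conclude by applying $\mc T^{L-k-n}$ and normalizing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stat}]
Fix a continuous $f$ on the simplex of $\bb R^\Omega$. By Bryc's theorem, it suffices to show that $N^{-1}\log\bb E_{\bar\rho_N}e^{Nf(O/N)}$ converges. The \emph{oscillation} of a sequence $(x_N)$ will be $\varlimsup_NN^{-1}\log x_N-\varliminf_NN^{-1}\log x_N$. Fix $\epsilon>0$, and let $\delta$ and $L$ be as in Proposition~\ref{t:forget}.

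\smallskip
\noindent\emph{Step 1. Choice of $y$.}
Let $\mc E$ be the event that the first $n$ intervals have prescribed types, and perform the measurement at time $n$. Given the $\Delta_k^i$, the probability of $\mc E$ is a continuous function of them. It is positive exactly on $\{\Upsilon<y\}$, where $\Upsilon$ is the maximum over $k\le n$ of $\Delta_k^i-\delta/2$ if the $k$-th type is $i\ge1$, and of $\delta/2-\min_i\Delta_k^i$ if it is $0$. By Theorem~\ref{t:fixT} and contraction, $(\Delta,O/N)$ satisfies under $\bb P_{\zeta_j}$ a large deviation principle, with some rate function $I$. The lower and upper limits of
\begin{equation}
\label{word}
N^{-1}\log\bb E_{\zeta_j}\big(1_{\mc E}\,e^{Nf(O/N)}\big)
\end{equation}
then lie between $\sup_{\Upsilon<y}(f-I)$ and $\sup_{\Upsilon\le y}(f-I)$. By monotonicity, these agree except for countably many $y$. We fix $y$ such that \eqref{word} converges in $[-\infty,\infty)$ for all $n$, $\mc E$, and $j$, both for our $f$ and for $f=0$.

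\smallskip
\noindent\emph{Step 2. Recurrence.}
Say that there is a \emph{visit} to $i\ge1$ at time $k$ if the last $L$ intervals have type $i$. By (\textbf{B}) and compactness, there is $n_0$ with the following property. For each $\sigma$, the typical probe path has, before time $n_0$, $L$ consecutive intervals with $\Delta_k^i<\delta/8$ for the same $i$. By Lemma~\ref{t:lln} and \eqref{red}, there is $\gamma>0$ such that, from any permutation invariant state, the probability of no visit in $n_0$ steps is at most $e^{-\gamma N}$. By iteration,
\begin{equation}
\label{gap}
\bb P_\rho(\text{no visit in }n\text{ steps})\le e^{-\gamma N\lfloor n/n_0\rfloor}.
\end{equation}

\smallskip
\noindent\emph{Step 3. The weights of the equilibria.}
Consider the two-sided stationary sequence of types associated with $\bar\rho_N$. Let $w_i$ be the probability of a visit to $i$ at time $0$. Given this event, the state is $[\mc T_i^L\bar\rho_N]$. Let $p_{ij}$ be the conditional probability that the next visit is to $j$. By stationarity, $w_j=\sum_iw_ip_{ij}$. By \eqref{gap}, $(p_{ij})$ is a stochastic matrix and $1/(2n_0)\le\sum_iw_i\le1$. By \eqref{surv}, $p_{ij}\ge\frac 12(c/d)^N$.

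In view of \eqref{gap}, $p_{ij}$ is, up to a factor $2$, a sum over a finite set of sequences of types, which does not depend on $N$. By Proposition~\ref{t:forget}, replacing the state by $[\mc T_i^L\zeta_i^{\otimes N}]$ changes each term at most by a factor $e^{\pm3\epsilon N}$. Step~1 then shows that $p_{ij}$ has oscillation at most $6\epsilon$. By the Markov chain tree formula \cite[Ch.~6, Lemma~3.1]{FW}, $w_i$ is proportional to a sum of products of $\nu-1$ entries of $(p_{ij})$. Hence $w_i$ has oscillation at most $12(\nu-1)\epsilon$.

\smallskip
\noindent\emph{Step 4. Conclusion.}
Perform the measurement at time $0$, and decompose according to the last visit. After a time translation,
\begin{equation*}
\bb E_{\bar\rho_N}e^{Nf(O/N)}=\sum_{i}w_i\sum_{n\ge0}\bb E\big(1_{\{\text{no visit in }(0,n]\}}\,e^{Nf(O_n/N)}\,\big|\,\text{visit to $i$ at }0\big),
\end{equation*}
where $O_n$ refers to a measurement at time $n$. The left hand side is at least $e^{-N\|f\|_\infty}$. By \eqref{gap}, up to a factor $2$, the sum can be restricted to $n\le n_1$ with $n_1$ independent of $N$. We apply Proposition~\ref{t:forget} and Step~1 once more. The left hand side then has oscillation at most $12\nu\epsilon$. As $\epsilon$ is arbitrary, the proof is complete.
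\end{proof}

\section{An example with a dynamical phase transition}
\label{s:ex}

We consider a dissipative transverse field Ising model. Let $d=2$, let $\mathsf x,\mathsf y,\mathsf z$ be the Pauli matrices, and take $h=\mathsf z/2$ and $v=-g\,\mathsf x\otimes\mathsf x$ with $g>0$. There are three local channels,
\begin{equation*}
\ell_\pm=\sqrt{\gamma_\pm}\,(\mathsf x\pm\mathrm i\mathsf y)/2,\qquad\ell_0=\sqrt{\gamma_0}\,\mathsf z,
\end{equation*}
with $\gamma_->\gamma_+>0$ and $\gamma_0>0$. Thus (\textbf{A}) holds. The fluctuation theorem holds too, with $s_-=-s_+=\log(\gamma_-/\gamma_+)$ and $s_0=0$. Set $\Gamma_1=\gamma_-+\gamma_+$, $\Gamma_2=\Gamma_1/2+2\gamma_0$, $z_0=(\gamma_--\gamma_+)/\Gamma_1$, and $z_1=(1+\Gamma_2^2)/(2g)$. For the Bloch vector, \eqref{mf} reads
\begin{equation*}
\dot x=-y-\Gamma_2x,\qquad\dot y=x+2gxz-\Gamma_2y,\qquad\dot z=-2gxy-\Gamma_1(z+z_0).
\end{equation*}
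Assume $z_1<z_0$, which holds for large $g$. There are then three equilibria: the point $(0,0,-z_0)$, and a symmetric pair with $z=-z_1$.

At an equilibrium, the typical jump rates in the channels $-,+,0$ are
\begin{equation*}
q(z)=\big(\gamma_-(1+z)/2,\ \gamma_+(1-z)/2,\ \gamma_0\big).
\end{equation*}
By Lemma~\ref{t:lln} and the upper bound in Theorem~\ref{t:long}, $J$ vanishes at $q(-z_0)$ and at $q(-z_1)$. Being convex and nonnegative, it vanishes on the segment joining them. Hence $\theta$ is not differentiable at the origin, and the model has a first order dynamical phase transition.

We finally check (\textbf{B}) when $8g^2\gamma_0<\Gamma_1^2\Gamma_2$. Set $k=4g\gamma_0/\Gamma_1$ and $u=z+z_0-(g+k)x^2$. Then
\begin{equation*}
\ddot x+2\Gamma_2\dot x+2g\big[z_1-z_0+(g+k)x^2+u\big]x=0,\qquad\dot u=-\Gamma_1u-2kx\dot x .
\end{equation*}
The function $\mc V=\frac 12\dot x^2+g(z_1-z_0)x^2+\frac 12g(g+k)x^4+\frac g{2k}u^2$ satisfies
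\begin{equation*}
\dot{\mc V}=-2\Gamma_2\dot x^2-4gxu\dot x-(g\Gamma_1/k)u^2 .
\end{equation*}
Since $|x|\le1$, this is a negative definite form in $(\dot x,u)$. By LaSalle's principle, every solution converges to one of the three equilibria. The two with $z=-z_1$ are strict minima of $\mc V$ and are therefore stable. Theorem~\ref{t:stat} thus applies to this bistable system.

\end{document}
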